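\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=25mm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbD}{\mathbb D}
\newcommand{\bbV}{\mathbb V}
\newcommand{\calh}{\mathcal H}
\newcommand{\mS}{\mathfrak S}
\newcommand{\ep}{\varepsilon}

\begin{document}
\title{A short proof of the asymptotic expansion of the quadratic variation
of a fractional stochastic differential equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\it Summary}\;
Yamagishi and Yoshida obtained an asymptotic expansion for the distribution of
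the quadratic variation of a stochastic differential equation driven by a
fractional Brownian motion with Hurst parameter $H\in(1/2,3/4)$.
We prove their theorem under the same assumptions, without their weighted graphs
and without the general expansion theory for Skorohod integrals.
A single moment inequality controls all the randomly weighted sums that occur.
One integration by parts then shows that an interpolated characteristic function
is almost affine in the interpolation parameter, and the correction term is its
slope at the origin. The argument also improves the remainder by a power of the
sample size.

\section{Introduction}

An asymptotic expansion refines a limit theorem by identifying the leading part
of its error. The classical theory deals with independent variables \cite{BR}.
It was carried over to mixing sequences by G\"otze and Hipp \cite{GH}, and to
martingales by Mykland \cite{My} and Yoshida \cite{Yo97}.

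For statistics of high-frequency data on a fixed time interval, the limit is
typically a normal distribution with random variance. Yoshida \cite{Yo13}
expanded martingales with such a limit. Nualart and Yoshida \cite{NY} treated
Skorohod integrals, for which no martingale structure is needed, by developing
the interpolation method of Nourdin, Nualart and Peccati \cite{NNP}. Their
formula is built from two random symbols, the quasi-tangent and the quasi-torsion.

The present paper concerns the equation
\begin{equation}\label{sde}
X_t=X_0+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dB_s,\qquad t\in[0,T],
\end{equation}
where $X_0\in\bbR$, $B$ is a fractional Brownian motion (fBm) with Hurst
parameter $H\in(1/2,3/4)$, and the last integral is a Young integral; see
\cite{NR} for existence and uniqueness. With $t_j=jT/n$ and
$\Delta_jX=X_{t_j}-X_{t_{j-1}}$, put
\[
\bbV_n=n^{2H-1}\sum_{j=1}^n(\Delta_jX)^2,\qquad
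\bbV_\infty=T^{2H-1}\int_0^T\sigma(X_t)^2dt,\qquad
Z_n=n^{1/2}(\bbV_n-\bbV_\infty).
\]
Le\'on and Lude\~na \cite{LL} showed that $Z_n$ is asymptotically mixed normal.
Yamagishi and Yoshida \cite{YY} found the next term, which has order
$n^{2H-3/2}$. Their proof verifies the hypotheses of \cite{NY}. This calls for
Sobolev estimates of derivatives, up to order three, along a random direction,
and they organize the resulting sums by two exponents attached to weighted
graphs. The later papers \cite{Ya1,Ya2} follow the same plan for second-order
differences.

We give a direct proof. Write $G_\infty$ for the asymptotic variance and
$\Psi=e^{\lambda^2G_\infty/2}$ for $\lambda\in i\bbR$. In Fourier variables the
expansion turns out to be
\begin{equation}\label{slogan}
E[e^{\lambda Z_n}]=E[\Psi]+\lambda E[\Psi Z_n]+o(n^{2H-3/2}).
\end{equation}
We prove this by improving a first-order estimate with the help of that same
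estimate, so the quasi-tangent and the quasi-torsion never appear. The outside
results we use are standard Malliavin calculus, Young's estimate for integrals,
known bounds on the Malliavin derivatives of $X$, and the Landau--Kolmogorov
inequality. No result of \cite{YY} or \cite{NY} is used. The theory of exponents
in \cite{YY} covers more sums than the theorem requires, and we do not reprove it.

Section \ref{sec:main} states the theorem and explains the strategy.
Section \ref{sec:sums} treats quadratic sums with general random weights and
contains the main argument. Section \ref{sec:deriv} applies it to $Z_n$.
Section \ref{sec:tech} holds the technical lemmas.

We close with the origins of the tools. The interpolation between a functional
and its mixed normal limit comes from \cite{NNP,NY}. Estimating weighted sums
through multiple Skorohod integrals and Meyer's inequality is a known method;
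see \cite{NN,HLN,MN}, and \cite{AN} for related moment bounds. Our regular
weights are essentially the class $\mathcal A$ of \cite{YY}, and the stochastic
expansion of $Z_n$ is theirs. The passage from characteristic functions to
measurable test functions is a standard localized integration by parts, as in
\cite{NY,BCP}. What we add is the form of Lemma \ref{lem:drop}, which uses the
positivity of the covariance to remove all weights at once, and above all the
argument of Proposition \ref{prop:key}.

\section{Main result and strategy}\label{sec:main}

\subsection{The expansion of the quadratic variation}

Put $a=\sigma^2$, and write $f_t=f(X_t)$ for a function $f$ on $\bbR$. Let
\[
\rho_H(m)=\tfrac12\bigl(|m+1|^{2H}+|m-1|^{2H}-2|m|^{2H}\bigr),\qquad
c_H^2=\sum_{m\in\bbZ}\rho_H(m)^2,\qquad
G_\infty=2c_H^2T^{4H-1}\int_0^Ta_t^2\,dt .
\]

\begin{ass}\label{ass}
(i) $b,\sigma\in C_b^\infty(\bbR)$.\quad
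(ii) $G_\infty^{-1}\in L^{\infty-}=\bigcap_{p>1}L^p$.
\end{ass}

Let $D$ be the Malliavin derivative with respect to $B$, and let
$\alpha_H=H(2H-1)$. For $\tau\in[0,T]$ and $m=1,2$, set
\[
\rho_\tau(s)=\alpha_HT|s-\tau|^{2H-2},\qquad
\nabla_\tau^mF=\int_{[0,T]^m}D^m_{s_1,\dots,s_m}F\;
\rho_\tau(s_1)\cdots\rho_\tau(s_m)\,ds .
\]
We apply $\nabla_\tau$ only to variables whose derivatives have kernels bounded
in $L^p$. The random symbol of the expansion is
$\mS(\lambda)=S_5\lambda^5+S_3\lambda^3+S_1\lambda$, where
\begin{align*}
S_5&=\frac1{4T}\int_0^Ta_\tau(\nabla_\tau G_\infty)^2\,d\tau,\\
S_3&=\int_0^T\Bigl\{\frac1{2T}a_\tau\nabla_\tau^2G_\infty
 +\frac1T(\nabla_\tau a_\tau)\nabla_\tau G_\infty
 +(b\sigma)_\tau\nabla_\tau G_\infty\Bigr\}d\tau,\\
S_1&=\int_0^T\Bigl\{\frac1T\nabla_\tau^2a_\tau+2\nabla_\tau(b\sigma)_\tau
 +Tb_\tau^2\Bigr\}d\tau .
\end{align*}
Let $\phi(z;0,v)$ be the $N(0,v)$ density and $r_n=n^{2H-3/2}$. Define
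\[
\hat p_n(z)=E[\phi(z;0,G_\infty)]
+r_n\sum_{m=1,3,5}(-\partial_z)^mE[S_m\,\phi(z;0,G_\infty)] .
\]
Let $\hat{\mathcal E}(M,\gamma)$ be the set of measurable $f:\bbR\to\bbR$ with
$|f(z)|\le M(1+|z|)^\gamma$.

\begin{theorem}\label{thm}
Suppose that Assumption \ref{ass} holds, and let
$0<\kappa<\min\{H-\frac12,\ \frac12-\frac{2H}3\}$. For all $M,\gamma>0$,
\[
\sup_{f\in\hat{\mathcal E}(M,\gamma)}
\Bigl|E[f(Z_n)]-\int_\bbR f(z)\hat p_n(z)\,dz\Bigr|=O(r_nn^{-\kappa}).
\]
In particular the left-hand side is $o(r_n)$.
\end{theorem}

\begin{remark}
The last assertion is Theorem 2.2 of \cite{YY}. In the notation used there,
$V^{[1]}=\sigma$, $V^{[2]}=b$, $\dot d(\tau,t)=\nabla_\tau X_t$ and
$\ddot d(\tau,t)=\nabla^2_\tau X_t$. The chain rule turns the four coefficients
of their symbol $\mS^{(3,0)}+\mS^{(1,0)}$ into
\begin{align*}
\mS^{(3,0)}_{1,\infty}&=S_5,&
\mS^{(3,0)}_{2,\infty}&=\frac1{2T}\int_0^T\bigl\{a_\tau\nabla_\tau^2G_\infty
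+(\nabla_\tau a_\tau)\nabla_\tau G_\infty\bigr\}d\tau,\\
\mS^{(1,0)}_{2,\infty}&=S_1,&
\mS^{(1,0)}_{1,\infty}&=\int_0^T\Bigl\{\frac1{2T}\nabla_\tau a_\tau
+(b\sigma)_\tau\Bigr\}\nabla_\tau G_\infty\,d\tau .
\end{align*}
The two on the right multiply $\lambda^3$ and add up to $S_3$. So the two symbols
are the same.
\end{remark}

\subsection{Strategy and preliminaries}

The principal part of $Z_n$ is a randomly weighted sum $Q$ of centered squared
increments of $B$. With $G$ a discrete version of $G_\infty$, consider
$J_\theta=E[\exp\{\theta\lambda Q+\frac12(1-\theta^2)\lambda^2G\}]$ for
$\theta\in[0,1]$. An integration by parts shows that $dJ_\theta/d\theta$ is, up
to a small error, $r_n$ times an average of second derivatives of expressions of
the same type with respect to a perturbation of the weights. Hence all such
expressions are almost constant in $\theta$. Then so are those second
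derivatives, and $J_\theta$ is almost affine. This gives \eqref{slogan}.

We fix $\kappa$ as in the theorem and put
\[
\ep_n=r_nn^{-\kappa},\qquad \beta=\tfrac12(1+\kappa)\in(\tfrac12,H).
\]
Note that $r_n^{1/3}\le n^{-\kappa}$ and $n^{-1/2}=r_nn^{1-2H}\le\ep_n$.

Our random variables depend on $n$ and often on other parameters, such as indices
in $[n]=\{1,\dots,n\}$. All bounds are uniform in these parameters. We write
$F=O(c_n)$ if $\|F\|_p\le C_pc_n$ for every $p<\infty$, and $F=O_M(c_n)$ if the
same holds for every Sobolev norm $\|F\|_{k,p}$. The letter $\lambda$ always
denotes a point of $i\bbR$. The notation $O_\lambda(c_n)$ allows an extra factor
$(1+|\lambda|)^K$, for some fixed $K$.

The Hilbert space $\calh$ of the fBm has the inner product
\[
\langle f,g\rangle=\alpha_H\int_0^T\!\!\int_0^Tf(s)g(t)|s-t|^{2H-2}\,ds\,dt
\]
on bounded functions. Its kernel is positive, and so is that of
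$\calh^{\otimes q}$. We write $I_q$ for the multiple Wiener integral and
$\delta^q$ for the multiple Skorohod integral. For $F\in\bbD^\infty$, symmetric
$f\in\calh^{\otimes q}$, $v\in\bbD^\infty(\calh^{\otimes q})$ and $p>1$,
\begin{gather}
E[FI_q(f)]=E\langle D^qF,f\rangle,\label{dual}\\
FI_q(f)=\sum_{r=0}^q\binom qr
\delta^{q-r}\bigl(\langle D^rF,f\rangle_{\calh^{\otimes r}}\bigr),\label{prod}\\
\|\delta^q(v)\|_{k,p}\le C\|v\|_{k+q,p}.\label{meyer}
\end{gather}
See \cite[Lemma 2.1]{NN} for \eqref{prod}, and \cite[Proposition 1.5.7]{Nu} for
Meyer's inequality \eqref{meyer}.

\section{Estimates of weighted sums of Wiener chaoses}\label{sec:sums}

Let $1_j$ be the indicator of $[t_{j-1},t_j)$, and put
\[
e_j=n^H1_j,\qquad \xi_j=I_1(e_j)=n^H\Delta_jB,\qquad
\eta_j=I_2(e_j^{\otimes2})=\xi_j^2-T^{2H},\qquad
R_{jk}=\langle e_j,e_k\rangle=T^{2H}\rho_H(j-k).
\]
Since $0<\rho_H(m)\le C(1+|m|)^{2H-2}$ and $H<3/4$,
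\begin{equation}\label{sums}
\sum_{k\in[n]}R_{jk}\le Cn^{2H-1},\qquad \sum_{k\in[n]}R_{jk}^2\le C .
\end{equation}
We use the directional derivative
\[
\partial_jF=n\langle DF,1_j\rangle=n^{1-H}\langle DF,e_j\rangle .
\]
If $DF$ has a kernel bounded in $L^p$, then
\begin{equation}\label{partial}
\partial_jF=\int_0^TD_sF\,\rho_{n,j}(s)\,ds,\qquad
\rho_{n,j}=\frac nT\int_{t_{j-1}}^{t_j}\rho_\tau\,d\tau .
\end{equation}
The functions $\rho_\tau$ and $\rho_{n,j}$ are bounded in $L^1([0,T])$.

\subsection{Regular weights and the moment inequality}

\begin{definition}
A family $(A_\alpha)$ of real variables in $\bbD^\infty$ is \emph{regular} if
every $D^kA_\alpha$ has a jointly measurable kernel and
\[
\sup_\alpha\sup_{s\in[0,T]^k}\|D^k_sA_\alpha\|_p<\infty
\qquad\text{for all }k\ge0\text{ and }p<\infty .
\]
A family $Y$ in $\bbD^\infty$ is \emph{tame} if
$\partial_{j_1}\cdots\partial_{j_m}Y=O(1)$ for every $m\ge0$.
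\end{definition}

Both properties are preserved by products, by linear combinations whose
deterministic coefficients have bounded total mass, and by $\partial_j$; for the
last claim use \eqref{partial}. In particular regular families are tame.

The next lemma says that regular weights may be dropped from a sum.

\begin{lemma}\label{lem:drop}
Let $(A_\alpha)$ be regular, and let $f_\alpha\ge0$ be bounded deterministic
functions on $[0,T]^q$. For every finite sum, $k\ge0$ and $p\ge2$,
\[
\Bigl\|\sum_\alpha A_\alpha I_q(f_\alpha)\Bigr\|_{k,p}
\le C\Bigl\|\sum_\alpha f_\alpha\Bigr\|_{\calh^{\otimes q}},
\]
where $C$ depends only on $q,k,p,H,T$ and the regularity bounds.
\end{lemma}

\begin{proof}
Symmetrization keeps $f_\alpha\ge0$ and does not increase the right-hand side, so
let the $f_\alpha$ be symmetric. Put $f=\sum_\alpha f_\alpha$. By \eqref{prod},
the sum equals $\sum_r\binom qr\delta^{q-r}(v_r)$ with
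$v_r=\sum_\alpha\langle D^rA_\alpha,f_\alpha\rangle_{\calh^{\otimes r}}$. By
\eqref{meyer}, it suffices to bound the derivatives $D^iv_r$.

Let $\mathbf 1=1_{[0,T]}$. The $f_\alpha$ and the kernel of the inner product are
nonnegative. Minkowski's inequality therefore gives, for $s\in[0,T]^i$ and
$t\in[0,T]^{q-r}$,
\[
\|D^i_sv_r(t)\|_p\le
C\langle\mathbf 1^{\otimes r},f(\cdot,t)\rangle_{\calh^{\otimes r}}=:g(s,t).
\]
For the same reason $\bigl\|\langle D^iv_r,D^iv_r\rangle\bigr\|_{p/2}\le\langle
g,g\rangle$. Finally $\|g\|\le C\|\mathbf 1\|_\calh^{i+r}\|f\|$ by the
Cauchy--Schwarz inequality.
\end{proof}

The same use of Minkowski's inequality shows that regular families are $O_M(1)$.
We need the following instances of the lemma.

\begin{lemma}\label{lem:inst}
For regular weights $(A_k)_{k\in[n]}$ and $(A_{jk})_{j,k\in[n]}$,
\begin{gather}
\sum_kA_k\xi_k=O_M(n^H),\qquad
\sum_kA_kI_q(e_k^{\otimes q})=O_M(n^{1/2})\quad(q=2,3),\label{i1}\\
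L_j(A):=2n^{1/2-H}\sum_kA_kR_{jk}\xi_k=O(n^{-\kappa}),\label{i2}\\
n^{-1}\sum_{j,k}A_{jk}R_{jk}I_2(e_j\otimes e_k)=O(r_n),\qquad
n^{H-2}\sum_{j,k}A_{jk}\xi_j\eta_k=O(r_n).\label{i3}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:drop}, only deterministic norms have to be estimated. For
\eqref{i1} use $\|\sum_ke_k^{\otimes q}\|^2=\sum_{j,k}R_{jk}^q$ and \eqref{sums}.
For \eqref{i2}, Young's convolution inequality gives
\[
\Bigl\|\sum_kR_{jk}e_k\Bigr\|
=\Bigl(\sum_{k,l}R_{jk}R_{kl}R_{lj}\Bigr)^{1/2}
\le C\sum_{|m|<n}\rho_H(m)^{3/2}
\le Cn^{H-1/2-\kappa}\sum_{m\in\bbZ}(1+|m|)^{2H-5/2+\kappa}.
\]
Here we used $\kappa<H-\frac12$, and the series converges since
$\kappa<\frac32-2H$.

By \eqref{sums}, the matrix $R$ has operator norm at most $Cn^{2H-1}$ and
$\operatorname{tr}R^2\le Cn$. Thus
$\|\sum_{j,k}R_{jk}e_j\otimes e_k\|^2=\operatorname{tr}R^4\le Cn^{4H-1}$, which
gives the first bound in \eqref{i3}. For the second, write
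$\xi_j\eta_k=I_3(e_j\otimes e_k^{\otimes2})+2R_{jk}\xi_k$. The two resulting sums
are $O(n^{H+1/2})$ and $O(n^{3H-1})$. After multiplication by $n^{H-2}$ they are
$O(r_n)$ and $O(r_n^2)$.
\end{proof}

\subsection{Expansion of the characteristic function}

For real weights $A=(A_k)_{k\in[n]}$ define
\[
Q(A)=n^{-1/2}\sum_kA_k\eta_k,\qquad
G(A)=\frac2n\sum_{j,k}A_jA_kR_{jk}^2
=\frac2n\Bigl\|\sum_kA_ke_k^{\otimes2}\Bigr\|^2\ge0 .
\]
If $A$ is regular, then $Q(A)=O_M(1)$ by \eqref{i1}, and $G(A)$ is regular by
\eqref{sums}. Since $\eta_j=I_2(e_j^{\otimes 2})$, the duality \eqref{dual} gives
\begin{equation}\label{ibp}
E[Q(A)F]=\frac{r_n}n\sum_jE[\partial_j^2(A_jF)],\qquad F\in\bbD^\infty .
\end{equation}
Write $\partial_jA=(\partial_jA_k)_k$. From $\partial_j\xi_k=n^{1-H}R_{jk}$ we get
\begin{equation}\label{dQ}
\begin{split}
\partial_jQ(A)&=Q(\partial_jA)+L_j(A),\\
\partial_j^2Q(A)&=Q(\partial_j^2A)+2L_j(\partial_jA)
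+\frac2{r_n}\sum_kA_kR_{jk}^2 .
\end{split}
\end{equation}
The terms $L_j$ are small by \eqref{i2}. So, apart from the last sum,
$\partial_j$ acts as if it differentiated only the weights.

For $\theta\in[0,1]$ let
\[
\Lambda_\theta(A)=\theta\lambda Q(A)+\tfrac12(1-\theta^2)\lambda^2G(A),\qquad
J_\theta(Y,A)=E\bigl[Ye^{\Lambda_\theta(A)}\bigr].
\]
Note that $|e^{\Lambda_\theta(A)}|\le1$, because $\lambda$ is imaginary and
$G(A)\ge0$.

\begin{proposition}\label{prop:key}
Let $A$ be regular and $Y$ tame. Then, uniformly in $\theta$,
\begin{equation}\label{first}
J_\theta(Y,A)-J_0(Y,A)=O_\lambda(r_n).
\end{equation}
Moreover,
\begin{equation}\label{second}
E\bigl[Ye^{\lambda Q(A)}\bigr]
=E\bigl[Ye^{\lambda^2G(A)/2}\,(1+\lambda Q(A))\bigr]+O_\lambda(\ep_n).
\end{equation}
\end{proposition}

\begin{proof}
For $F\in\bbD^\infty$, $j\in[n]$ and $|x|\le1$, put
$F^{j,x}=F+x\,\partial_jF+\frac12x^2\partial_j^2F$. Uniformly in $j$ and $x$, the
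weights $A^{j,x}=(A_k^{j,x})_k$ are regular and $(A_jY)^{j,x}$ is tame. Define
\[
g_{j,\theta}(x)=J_\theta\bigl((A_jY)^{j,x},A^{j,x}\bigr).
\]
Both $(A_jY)^{j,x}$ and $\Lambda_\theta(A^{j,x})$ are polynomials in $x$ with
$O_\lambda(1)$ coefficients, and the exponential is bounded by $1$. Hence
\begin{equation}\label{gbound}
g_{j,\theta}''(x)=O_\lambda(1),\qquad g_{j,\theta}'''(x)=O_\lambda(1).
\end{equation}

\emph{Step 1.} We show that
\begin{equation}\label{deriv}
\frac d{d\theta}J_\theta(Y,A)
=\frac{\lambda r_n}n\sum_jg_{j,\theta}''(0)+O_\lambda(\ep_n).
\end{equation}
Write $\Lambda=\Lambda_\theta(A)$. Since
$d\Lambda/d\theta=\lambda Q(A)-\theta\lambda^2G(A)$, formula \eqref{ibp} gives
\begin{equation}\label{deriv0}
\frac d{d\theta}J_\theta(Y,A)
=\frac{\lambda r_n}n\sum_jE\bigl[\partial_j^2(A_jYe^\Lambda)\bigr]
-\theta\lambda^2E\bigl[G(A)Ye^\Lambda\bigr].
\end{equation}
Fix $j$. Let $\Lambda'$ and $\Lambda''$ be the first two derivatives of
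$x\mapsto\Lambda_\theta(A^{j,x})$ at $0$; both are $O_\lambda(1)$. The
corresponding derivatives of $Q(A^{j,x})$ are $Q(\partial_jA)$ and
$Q(\partial_j^2A)$. Those of $G(A^{j,x})$ are $\partial_jG(A)$ and
$\partial_j^2G(A)$, because $G$ is a quadratic form with deterministic
coefficients. So \eqref{dQ} and \eqref{i2} yield
\[
\partial_j\Lambda=\Lambda'+O_\lambda(n^{-\kappa}),\qquad
\partial_j^2\Lambda=\Lambda''+\frac{2\theta\lambda}{r_n}\sum_kA_kR_{jk}^2
+O_\lambda(n^{-\kappa}).
\]
With $W=A_jY$ we have
\[
\partial_j^2(We^\Lambda)=\bigl\{\partial_j^2W+2\,\partial_jW\,\partial_j\Lambda
+W(\partial_j\Lambda)^2+W\partial_j^2\Lambda\bigr\}e^\Lambda ,
\]
and $g_{j,\theta}''(0)$ is the expectation of the same expression with
$\Lambda',\Lambda''$ in place of $\partial_j\Lambda,\partial_j^2\Lambda$.
Therefore
\[
E\bigl[\partial_j^2(A_jYe^\Lambda)\bigr]=g_{j,\theta}''(0)
+\frac{2\theta\lambda}{r_n}\sum_kR_{jk}^2E\bigl[A_jA_kYe^\Lambda\bigr]
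+O_\lambda(n^{-\kappa}).
\]
Multiply by $\lambda r_n/n$ and sum over $j$. The middle terms add up to
$\theta\lambda^2E[G(A)Ye^\Lambda]$, which cancels the last term of
\eqref{deriv0} exactly. This proves \eqref{deriv}.

\emph{Step 2.} By \eqref{gbound} and \eqref{deriv},
$dJ_\theta(Y,A)/d\theta=O_\lambda(r_n)$. This proves \eqref{first} for every
regular $A$ and tame $Y$.

\emph{Step 3.} Apply \eqref{first} to $(A_jY)^{j,x}$ and $A^{j,x}$. It shows that
$g=g_{j,\theta}-g_{j,0}$ is $O_\lambda(r_n)$ on $[-1,1]$. For $0<h\le1$, Taylor's
formula for $g(h)+g(-h)-2g(0)$ gives
\[
|g''(0)|\le4h^{-2}\sup|g|+h\sup|g'''| .
\]
Take $h=r_n^{1/3}\le n^{-\kappa}$ and use \eqref{gbound}. We obtain
$g_{j,\theta}''(0)-g_{j,0}''(0)=O_\lambda(n^{-\kappa})$. Subtracting
\eqref{deriv} at $0$ from \eqref{deriv} at $\theta$, we find
\[
\frac d{d\theta}J_\theta(Y,A)
=\frac d{d\theta}J_\theta(Y,A)\Big|_{\theta=0}+O_\lambda(\ep_n)
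=\lambda E\bigl[Ye^{\lambda^2G(A)/2}Q(A)\bigr]+O_\lambda(\ep_n).
\]
Integration over $\theta\in[0,1]$ gives \eqref{second}.
\end{proof}

\section{Derivation of the expansion for the realized volatility}\label{sec:deriv}

Write $f_{(j)}=f(X_{t_{j-1}})$. By Proposition \ref{prop:sde} and the chain rule,
the family $(f_t)_{t\in[0,T]}$ is regular for $f\in C_b^\infty(\bbR)$. So are
$(X_t)$, $\bbV_\infty$ and $G_\infty$. Let $Q_n=Q(A)$ and $G_n=G(A)$ for the
weights $A_j=a_{(j)}$, and put
\[
N_n=2T\sum_j(b\sigma)_{(j)}\Delta_jB+\frac{T^2}n\sum_jb_{(j)}^2 .
\]

\subsection{Stochastic expansion}

\begin{lemma}\label{lem:stoch}
The sequence $N_n$ is tame, and
\[
Z_n=Q_n+r_nN_n+O(\ep_n),\qquad G_n=G_\infty+O(\ep_n).
\]
\end{lemma}

\begin{proof}
For regular $A$, the sum $\sum_jA_j\Delta_jB$ is $O(1)$ by \eqref{i1}, and
\[
\partial_i\sum_jA_j\Delta_jB=\sum_j(\partial_iA_j)\Delta_jB
+n^{1-2H}\sum_jR_{ij}A_j .
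\]
The first sum on the right has the same form, and the second is regular by
\eqref{sums}. By induction $N_n$ is tame.

Square the expansion \eqref{taylor2} of an increment and use
$\Delta_jB=O(n^{-H})$:
\[
(\Delta_jX)^2=a_{(j)}(\Delta_jB)^2+\frac{2T}n(b\sigma)_{(j)}\Delta_jB
+\frac{T^2}{n^2}b_{(j)}^2+(a\sigma')_{(j)}(\Delta_jB)^3+O(n^{-1-2\beta}).
\]
Multiply by $n^{2H-1/2}$ and sum over $j$. The remainders contribute
$O(r_nn^{1-2\beta})=O(\ep_n)$, and the second and third terms give $r_nN_n$.
Since $\xi_j^3=I_3(e_j^{\otimes3})+3T^{2H}\xi_j$, the cubic terms contribute
\[
n^{-H-1/2}\sum_j(a\sigma')_{(j)}\xi_j^3=O(n^{-1/2})
\]
by \eqref{i1}. The first terms, minus $n^{1/2}\bbV_\infty$, give
\[
Q_n-n^{1/2}T^{2H-1}\sum_j\int_{t_{j-1}}^{t_j}(a_t-a_{(j)})\,dt .
\]
By \eqref{taylor1}, the last sum equals
$\sum_j(a'\sigma)_{(j)}I_1(w_j)+O(n^{-1})$, where $w_j(t)=(t_j-t)1_j(t)$. As
$0\le\sum_jw_j\le T/n$, it is $O(n^{-1})$ by Lemma \ref{lem:drop}. Since
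$n^{-1/2}\le\ep_n$, the expansion of $Z_n$ follows.

For $G_n$, let $\nu=\frac32-2H+\kappa$, so that $n^{-\nu}=\ep_n$. Then
$\nu<1-H<\beta$ and $\nu<3-4H$. We have
\[
G_n-G_\infty=2T^{4H}\sum_{m\in\bbZ}\rho_H(m)^2
\Bigl\{\frac1n\sum_{j:\,j,\,j+m\in[n]}a_{(j)}a_{(j+m)}
-\frac1T\int_0^Ta_t^2\,dt\Bigr\}.
\]
Each bracket is $O((1+|m|)^\nu n^{-\nu})$. For $|m|<n$ this holds because $a_t$
is $\beta$-H\"older in every $L^p$ and only $|m|$ indices $j$ are missing. For
$|m|\ge n$ it holds because $a$ is bounded. Finally
$\sum_m\rho_H(m)^2(1+|m|)^\nu<\infty$, since $\nu<3-4H$.
\end{proof}

\subsection{The random symbol}

Recall that $\Psi=e^{\lambda^2G_\infty/2}$.

\begin{proposition}\label{prop:cf}
$E[e^{\lambda Z_n}]=E[\Psi\,(1+r_n\mS(\lambda))]+O_\lambda(\ep_n)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:stoch} and $r_n^2\le\ep_n$,
\[
E[e^{\lambda Z_n}]=E[e^{\lambda Q_n}]+\lambda r_nE[N_ne^{\lambda Q_n}]
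+O_\lambda(\ep_n).
\]
Apply \eqref{second} with $Y=1$ to the first term, and \eqref{first} with $Y=N_n$
to the second. Then replace $e^{\lambda^2G_n/2}$ by $\Psi$; they differ by at
most $|\lambda|^2|G_n-G_\infty|=O_\lambda(\ep_n)$. The result is
\[
E[e^{\lambda Z_n}]=E[\Psi]+\lambda E[\Psi\,(Q_n+r_nN_n)]+O_\lambda(\ep_n).
\]
By \eqref{ibp} and $E[F\Delta_jB]=n^{-1}E[\partial_jF]$,
\[
E[\Psi\,(Q_n+r_nN_n)]=\frac{r_n}n\sum_j
E\Bigl[\partial_j^2(a_{(j)}\Psi)+2T\partial_j\bigl((b\sigma)_{(j)}\Psi\bigr)
+T^2b_{(j)}^2\Psi\Bigr].
\]
By the chain rule, the variable inside the last expectation is $\Psi$ times
\begin{multline*}
\frac{\lambda^4}4a_{(j)}(\partial_jG_\infty)^2
+\lambda^2\Bigl\{\frac12a_{(j)}\partial_j^2G_\infty
+(\partial_ja_{(j)})\partial_jG_\infty+T(b\sigma)_{(j)}\partial_jG_\infty\Bigr\}\\
+\partial_j^2a_{(j)}+2T\partial_j(b\sigma)_{(j)}+T^2b_{(j)}^2 .
\end{multline*}
For $\tau\in[t_{j-1},t_j)$, Lemma \ref{lem:nabla} lets us replace $\partial_j$ by
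$\nabla_\tau$ and $t_{j-1}$ by $\tau$, at the cost $O_\lambda(n^{1-2H})$. Average
over $\tau$, so that $n^{-1}\sum_j$ becomes $T^{-1}\int_0^Td\tau$. Comparing with
the definitions of $S_5,S_3,S_1$, we get
$\lambda E[\Psi(Q_n+r_nN_n)]=r_nE[\Psi\,\mS(\lambda)]+O_\lambda(\ep_n)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm}}

We apply the smoothing Lemma \ref{lem:smooth} to $Z_n$, $G_\infty$ and
$\hat p_n$.

\emph{Sobolev bounds.} Lemma \ref{lem:stoch} gives $Z_n-Q_n=O(r_n)$. Since
$X_t=O_M(1)$, the triangle inequality gives the crude bound $Z_n-Q_n=O_M(n^2)$.
By Lemma \ref{lem:interp},
\begin{equation}\label{sob}
Z_n-Q_n=O_M(r_n^{1/2}),\qquad\text{and hence}\qquad Z_n=O_M(1).
\end{equation}

\emph{Nondegeneracy.} We have $DQ_n=2u+v$, where
\[
u=n^{-1/2}\sum_ja_{(j)}\xi_je_j,\qquad v=n^{-1/2}\sum_k\eta_k\,Da_{(k)} .
\]
From $\xi_j\xi_k=R_{jk}+I_2(e_j\otimes e_k)$ and \eqref{i3},
\[
\|u\|_\calh^2=\frac1n\sum_{j,k}a_{(j)}a_{(k)}R_{jk}\xi_j\xi_k
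=\frac12G_n+O(r_n),\qquad
\langle u,v\rangle=n^{H-2}\sum_{j,k}a_{(j)}(\partial_ja_{(k)})\xi_j\eta_k=O(r_n).
\]
In particular $\|u\|_\calh=O(1)$. With \eqref{sob} and Lemma \ref{lem:stoch},
this yields
\[
\|DZ_n\|_\calh^2\ge4\|u\|_\calh^2+4\langle u,\,v+D(Z_n-Q_n)\rangle
=2G_\infty+O(r_n^{1/2}).
\]
By Markov's inequality and Assumption \ref{ass} (ii),
$P(\|DZ_n\|_\calh^2<G_\infty)=O(n^{-m})$ for every $m$.

\emph{The approximate density.} The variables $S_l$, $G_\infty$ and
$G_\infty^{-1}$ have all moments, and
$\int|z|^m|\partial_z^l\phi(z;0,G_\infty)|\,dz=C_{l,m}G_\infty^{(m-l)/2}$. Hence
$\int|z|^m|\hat p_n(z)|\,dz\le C_m$ for every $m$. Also
\[
\int e^{\lambda z}\hat p_n(z)\,dz=E[\Psi\,(1+r_n\mS(\lambda))],
\]
and this is at most $C_m(1+|\lambda|)^{-m}$ in modulus, because
$|\Psi|\le C_m(|\lambda|^2G_\infty)^{-m}$.

Proposition \ref{prop:cf} and Lemma \ref{lem:smooth} now bound the supremum in
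the theorem by $O(r_nn^{-\kappa+\epsilon})$ for every $\epsilon>0$. The range of
$\kappa$ is open, so the theorem follows. \qed

\subsection{The fractional Ornstein--Uhlenbeck process}

Let $b(x)=-\mu x$ with $\mu>0$, and let $\sigma>0$ be constant. This case is
treated separately in \cite{YY}, since $b$ is unbounded. Here $X$ is Gaussian,
$D_sX_t=\sigma e^{-\mu(t-s)}1_{\{s\le t\}}$ and $D^2X_t=0$, so the conclusion of
Proposition \ref{prop:sde} holds. The functions of $X$ that occur in the proof
are polynomials, whose derivatives along the path are bounded by variables in
$L^{\infty-}$. The proof therefore applies unchanged, and Theorem \ref{thm} holds
with
\[
G_\infty=2c_H^2\sigma^4T^{4H},\qquad
\mS(\lambda)=\lambda\int_0^T\bigl(-2\mu\sigma\nabla_\tau X_\tau
+T\mu^2X_\tau^2\bigr)d\tau .
\]

\section{Technical lemmas}\label{sec:tech}

\subsection{Estimates for the solution}

We quote the following result. Smoothness is due to Nualart and Saussereau
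\cite{NS}. The bounds are those of Hu, Liu and Nualart
\cite[Proposition 3.1]{HLN}, where $K_k=Ce^{C\|B\|_\beta^{1/\beta}}$ and
$\|B\|_\beta$ is the H\"older seminorm. Both $K_k$ and $\|B\|_\beta$ have all
moments, by Fernique's theorem.

\begin{proposition}[\cite{NS,HLN}]\label{prop:sde}
Under Assumption \ref{ass} (i), $X_t\in\bbD^\infty$. For each $k\ge0$ the
derivative $D^kX_t$ has a kernel $D^k_sX_t$, $s\in[0,T]^k$, which vanishes when
$\max_is_i>t$. There is $K_k\in L^{\infty-}$ such that
\[
|D_s^kX_t|\le K_k,\qquad|D_s^kX_t-D_s^kX_{t'}|\le K_k|t-t'|^\beta
\qquad\text{whenever }t,t'\ge\max_is_i .
\]
\end{proposition}

\begin{lemma}\label{lem:taylor}
Let $f\in C_b^\infty(\bbR)$. There is $K\in L^{\infty-}$ such that, for
$0\le s\le t\le T$,
\begin{gather}
|f_t-f_s-(f'\sigma)_s(B_t-B_s)|\le K(t-s),\label{taylor1}\\
\bigl|X_t-X_s-\sigma_s(B_t-B_s)-b_s(t-s)
-\tfrac12(\sigma\sigma')_s(B_t-B_s)^2\bigr|\le K(t-s)^{1+\beta}.\label{taylor2}
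\end{gather}
\end{lemma}

\begin{proof}
Below $K\in L^{\infty-}$ may change from line to line. We use Young's estimate
\cite{Young}
\[
\Bigl|\int_s^t(y_v-y_s)\,dB_v\Bigr|
\le C\|y\|_{\beta,[s,t]}\|B\|_\beta\,(t-s)^{2\beta}.
\]
With $y_v=\sigma_v$ it gives $|X_t-X_s-\sigma_s(B_t-B_s)|\le K(t-s)$, since
$2\beta>1$. Taylor's formula for $f$ then gives \eqref{taylor1}.

Next let $y_v=\sigma_v-\sigma_s-(\sigma\sigma')_s(B_v-B_s)$, so that $y_s=0$. For
$s\le v\le w\le t$, \eqref{taylor1} gives
\[
|y_w-y_v|\le K(w-v)+K(t-s)^\beta(w-v)^\beta\le K(t-s)^{1-\beta}(w-v)^\beta .
\]
The expression in \eqref{taylor2} equals
$\int_s^ty_v\,dB_v+\int_s^t(b_v-b_s)\,dv$, and both integrals are bounded by
$K(t-s)^{1+\beta}$.
\end{proof}

\begin{lemma}\label{lem:nabla}
For $f\in C_b^\infty(\bbR)$, $m=0,1,2$ and $\tau\in[t_{j-1},t_j)$,
\[
\partial_j^mG_\infty-\nabla_\tau^mG_\infty=O(n^{1-2H}),\qquad
\partial_j^mf_{(j)}-\nabla_\tau^mf_\tau=O(n^{1-2H}).
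\]
\end{lemma}

\begin{proof}
By scaling, $\int_\bbR\bigl||s|^{2H-2}-|s-h|^{2H-2}\bigr|ds=C|h|^{2H-1}$, with
$C<\infty$. Hence $\|\rho_{n,j}-\rho_\tau\|_{L^1}\le Cn^{1-2H}$. By
\eqref{partial}, $\partial_j^mF-\nabla_\tau^mF=O(n^{1-2H})$ for every regular
family $F$. It remains to compare $\nabla_\tau^mf_{(j)}$ with
$\nabla_\tau^mf_\tau$, and by the chain rule it suffices to take $f(x)=x$.

By Proposition \ref{prop:sde}, $D^m_s(X_\tau-X_{t_{j-1}})$ is $O(n^{-\beta})$ if
no $s_i$ lies in $[t_{j-1},t_j]$, and it is always $O(1)$. We conclude from
$\int_{t_{j-1}}^{t_j}\rho_\tau(s)\,ds\le Cn^{1-2H}$ and $\beta>2H-1$.
\end{proof}

\subsection{Interpolation and smoothing}

\begin{lemma}\label{lem:interp}
If $F_n=O(n^{-\alpha})$ and $F_n=O_M(n^2)$, then $F_n=O_M(n^{-\alpha+\epsilon})$
for every $\epsilon>0$.
\end{lemma}

\begin{proof}
The generator $\mathsf A$ of a contraction semigroup on a Banach space satisfies
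the Landau--Kolmogorov inequality
$\|\mathsf A^kx\|\le C_{k,m}\|x\|^{1-k/m}\|\mathsf A^mx\|^{k/m}$ for $0<k<m$; see
\cite{CK}. Take $\mathsf A=L-I$ on $L^p$, where $L$ is the Ornstein--Uhlenbeck
operator. By Meyer's equivalence of norms \cite[Section 1.5]{Nu},
$\|\mathsf A^kF\|_p$ is comparable to $\|F\|_{2k,p}$. Thus
$\|F_n\|_{2k,p}\le Cn^{-\alpha(1-k/m)+2k/m}$, and we take $m$ large.
\end{proof}

\begin{lemma}\label{lem:smooth}
Let $F_n=O_M(1)$, let $G\in\bbD^\infty$ be positive with $G^{-1}\in L^{\infty-}$,
and let $p_n$ be real integrable functions. Suppose that for every $m$
\[
P(\|DF_n\|_\calh^2<G)\le C_mn^{-m},\qquad
\int|z|^m|p_n(z)|\,dz\le C_m,\qquad
\Bigl|\int e^{\lambda z}p_n(z)\,dz\Bigr|\le\frac{C_m}{(1+|\lambda|)^m}.
\]
If $E[e^{\lambda F_n}]-\int e^{\lambda z}p_n(z)\,dz=O_\lambda(n^{-\alpha})$ for
some $\alpha>0$, then for all $M,\gamma,\epsilon>0$
\[
\sup_{f\in\hat{\mathcal E}(M,\gamma)}
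\Bigl|E[f(F_n)]-\int f(z)p_n(z)\,dz\Bigr|=O(n^{-\alpha+\epsilon}).
\]
\end{lemma}

\begin{proof}
Let $\Gamma_n=\|DF_n\|_\calh^2$ and $\chi_n=\chi(\Gamma_n/G)$, where
$\chi:\bbR\to[0,1]$ is smooth, vanishes on $(-\infty,\frac12]$ and equals $1$ on
$[1,\infty)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cut}
E[(1-\chi_n)(1+|F_n|)^\gamma]=O(n^{-m})\qquad\text{for every }m .
\end{equation}

Let $\mathcal C$ be the class of finite sums of sequences $\psi(\Gamma_n/G)Y_n$,
where $Y_n=O_M(1)$ and $\psi\in C_b^\infty(\bbR)$ vanishes on
$(-\infty,\frac12]$. Since $G^{-1}\in\bbD^\infty$, this class is stable under
division by $\Gamma_n$. It is also stable under
$U\mapsto\delta(U\,DF_n)=U\delta(DF_n)-\langle DU,DF_n\rangle$. For
$U\in\mathcal C$, duality gives
\[
\lambda E[e^{\lambda F_n}U]
=E\bigl[e^{\lambda F_n}\,\delta(U\Gamma_n^{-1}DF_n)\bigr].
\]
Iterating from $U=\chi_n$, we get
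$|E[\chi_ne^{\lambda F_n}]|\le C_m(1+|\lambda|)^{-m}$ for every $m$. So the
measure $E[\chi_n;F_n\in dz]$ has a density $q_n$.

Let $d_n=q_n-p_n$. All moments of $|d_n|$ are bounded in $n$. The Fourier
transform of $d_n$ is at most $C_m(1+|\lambda|)^{-m}$ in modulus. By \eqref{cut}
and the hypothesis, it is also at most $Cn^{-\alpha}(1+|\lambda|)^K$ for some
$K$. Fix $\vartheta>0$. Split the Fourier inversion integral at
$|\lambda|=n^\vartheta$, and then split the $z$-integral at $|z|=n^\vartheta$.
For every $m$,
\begin{align*}
\|d_n\|_\infty&\le Cn^{-\alpha+(K+1)\vartheta}+C_mn^{-m\vartheta},\\
\int(1+|z|)^\gamma|d_n(z)|\,dz
&\le Cn^{(\gamma+1)\vartheta}\|d_n\|_\infty+C_mn^{-m\vartheta}.
\end{align*}
Choose $\vartheta=\epsilon/(K+\gamma+2)$ and then $m$ large. The last integral is
$O(n^{-\alpha+\epsilon})$. Together with \eqref{cut}, this proves the lemma.
\end{proof}

\end{document}
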